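\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\newcommand{\PPP}{\mathsf{P}}
\newcommand{\QQQ}{\mathsf{Q}}
\newcommand{\RRR}{\mathsf{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\BAR}{Bar}
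\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title{Regularity structures and the Baez--Dolan construction\\ with a category of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kock showed that the free operad and the Baez--Dolan construction on an operad
form a comodule bialgebra. He listed the comodule bialgebra of Bruned, Hairer
and Zambotti, which governs the renormalisation of singular stochastic PDEs, as
a non-example, and asked for an operadic interpretation of its decorations and
for a version at the level of groupoids. We provide both. If colours are
allowed to form a category, this comodule bialgebra is the core of a
Baez--Dolan construction, with colours built from finite sets and injections.
Derivatives are colours, polynomials are arrows between colours, extended
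decorations are residues, and the positive and negative truncations are
suboperads. We also prove a converse. The local deformations of the
Calaque--Ebrahimi-Fard--Manchon coproduct are classified by a commutative
bialgebra and a comodule over it, and every one of them is the core of a
Baez--Dolan construction. As an application, the two cointeracting Hopf algebras
of regularity structures are constructed over every homogeneous Lie group.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper derives the algebra of renormalisation in regularity structures from
the Baez--Dolan construction. We first recall the problem, and then state the
results.

\subsection{Background and motivation}

\begin{blanko}{Regularity structures.}
Hairer's theory of singular stochastic PDEs \cite{Hairer} uses two operations on
expansions indexed by trees: recentring and renormalisation. Bruned, Hairer and
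Zambotti \cite{BHZ} encoded them as two coproducts $\Delta^+$ and $\Delta^-$,
and proved that these form a comodule bialgebra. The underlying operations on
trees are those of Calaque, Ebrahimi-Fard and Manchon \cite{CEFM}: cutting off a
crown, and contracting subtrees. The difficulty lies in the decorations. Edges
carry derivatives and vertices carry polynomials, and each coproduct performs an
infinite Taylor expansion that mixes the two. The sums are made finite by
truncating according to degree. The truncations are compatible only after a
further \emph{extended decoration} has been added.
\end{blanko}

\begin{blanko}{Kock's question.}
For an operad $\PPP$, the free operad $\PPP^*$ grafts $\PPP$-trees onto leaves,
and the Baez--Dolan construction $\PPP^\circ$ \cite{BD} substitutes them into
nodes. Kock \cite{Kock} proved that their incidence bialgebras form a comodule
bialgebra. His theorem is \emph{objective}: it is a statement about spans of
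groupoids, from which the numerical statement follows by taking cardinality. For
the terminal operad he recovered the example of \cite{CEFM} by passing to the
\emph{core}, that is, by removing leaves and root edges \cite{KockCore}.

The example of \cite{BHZ} was one of his motivations, but it stayed out of
reach. He points out in \cite[\S5.6]{Kock} that it fails the Segal condition,
that its sums are infinite, and that it has factorial denominators. He suggests
that a core of some more elaborate Baez--Dolan construction could be involved,
and poses two problems: to interpret the decorations operadically, and to
realise the formulae in groupoids.
\end{blanko}

\begin{blanko}{Earlier work on the decorations.}
Foissy \cite{FoissyTyped} treated typed trees without Taylor expansions. Bruned
and Manchon \cite{BM} obtained the coproducts from deformed pre-Lie products,
and Bruned and Katsetsiadis \cite{BK} obtained $\Delta^+$ from a post-Lie
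algebra; see also Bailleul and Hoshino \cite{BH}. The work closest to our
classification is Foissy's theory of tree-compatible maps \cite{FoissyPost},
which concerns deformations of grafting and of the dual coproduct. All these
approaches are linear, and take the rule that transforms the decorations as part
of the input.
\end{blanko}

\subsection{Present contributions}

\begin{blanko}{Categories of colours.}
In \cite{Kock} the colours form a groupoid. Baez and Dolan originally allowed a
category, and Cheng \cite{Cheng} worked out the construction in that generality:
each edge of a tree then carries an arrow. Kock's argument extends to this
setting, and to suitable pairs of suboperads (Theorem~\ref{thm:general}).

The key step is the choice of category. For a category $\CC$, we take the
\emph{cone} obtained by adjoining an initial object $\infty$ to $\CC\op$, and
use nodes with inputs in $\CC$ and output $\infty$. An inner edge then carries an
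\emph{object} of $\CC$, while a leaf carries an \emph{arrow}. Cutting an inner
edge creates a leaf, so it involves a sum over all arrows out of an object. For
the category $\FI$ of finite sets and injections, this sum is Taylor's formula.
\end{blanko}

\begin{blanko}{The main theorem.}
Let $\Lambda$ be the set of edge types and $d$ the dimension.

\medskip\noindent
{\bf Theorem~\ref{thm:main}.} \emph{The Bruned--Hairer--Zambotti coproducts are
the cardinalities of two symmetric monoidal decomposition spaces. Together they
form the core of the incidence comodule bialgebra of the Baez--Dolan
construction on the cone on $\Lambda\times\FI^d$.}

\medskip\noindent
The correspondence is as follows.
\begin{center}
\begin{tabular}{ll}
\hline
derivative on an edge & finite set\\
polynomial at a vertex & complement of an injection\\
infinite Taylor sum & all injections out of a set\\
factorial denominator & automorphisms of the complement\\
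binomial coefficient & factorisations of an injection\\
extended decoration & residue of a tree\\
failure of the Segal condition & passage to the core\\
\hline
\end{tabular}
\end{center}
Non-invertible arrows between colours cannot be avoided (\ref{necessary}).
\end{blanko}

\begin{blanko}{Locally finite version.}
The Hopf algebras used in analysis are the truncated ones.

\medskip\noindent
{\bf Theorem~\ref{thm:finite}.} \emph{The trees of positive degree and the trees
of negative degree define suboperads, and these form a locally finite comodule
bialgebra. Its core, with bare vertices set equal to $1$, is the pair of
truncated Hopf algebras with extended decorations.}
\end{blanko}

\begin{blanko}{A converse, and new examples.}
Call a coproduct on decorated trees \emph{local} if it has the shape of
$\Delta^-$, with an arbitrary linear rule at each vertex in place of Taylor's
formula (see \ref{local}).

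\medskip\noindent
{\bf Theorem~\ref{thm:classification}.} \emph{A local coproduct is coassociative
and counital if and only if it comes from a bialgebra structure on the vertex
decorations and a comodule structure on the edge decorations. This holds if and
only if it is a linear core of the Baez--Dolan construction on a cone. It is
then part of a comodule bialgebra.}

\medskip\noindent
In particular the derivatives need not commute. Corollary~\ref{cor:Lie} gives
the truncated Hopf algebras and their cointeraction over any homogeneous Lie
group. Over $\R^d$ the numerical identities are due to \cite{BHZ}; what is new
there is their operadic and objective origin. All results of this paper are
algebraic.
\end{blanko}

\section{Preliminaries}

\subsection{Groupoids, decomposition spaces, and operads}

\begin{blanko}{Spans and cardinality \cite{HLA}.}\label{card}
Pullbacks and fibres of groupoids are homotopy pullbacks and homotopy fibres,
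and simplicial groupoids may be pseudofunctors. Spans are composed by pullback.
If all automorphism groups are finite, a span
$A\leftarrow M\stackrel{q}{\to}B$ has a \emph{cardinality}, the matrix
\[
 a\longmapsto \sum_{m\in\pi_0(M_a)}\frac{1}{|\Aut(m)|}\;q(m).
\]
It is indexed by isomorphism classes and has entries in $[0,\infty]$.
Composition of spans gives the matrix product. This rests on the identity
$|E|=\sum_b|E_b|/|\Aut(b)|$ for a map $E\to B$, which needs no convergence
hypothesis since all terms are non-negative. If $q$ has finite fibres, then each
$b$ occurs in the image of only finitely many $a$, with finite coefficients. The
matrix then acts on arbitrary infinite series.
\end{blanko}

\begin{blanko}{Decomposition spaces \cite{GKT}, \cite{DK}.}
A map $\phi:[n]\to[m]$ is \emph{active} if it preserves end points. Put
$m_i=\phi(i)-\phi(i-1)$. A simplicial groupoid $X$ is a \emph{decomposition
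space} if and only if
\begin{equation}\label{eq:decomp}
 X_m\longrightarrow X_n\times_{X_1^n}\textstyle\prod_{i=1}^n X_{m_i}
\end{equation}
is an equivalence for all active $\phi$ \cite[\S6]{GKT}. Segal spaces are
examples. The spans
\[
 X_1\xleftarrow{d_1}X_2\xrightarrow{(d_2,d_0)}X_1\times X_1,
 \qquad X_1\xleftarrow{s_0}X_0\to 1
\]
then define the \emph{incidence coalgebra}. It is \emph{locally finite} if $d_1$
and $s_0$ have finite fibres.

A simplicial map is \emph{culf} if it is cartesian on active maps. By the
pasting law for pullbacks, it suffices that it induce equivalences on the fibres
of the long-edge maps $X_k\to X_1$, for $k\ge0$. Culf maps induce coalgebra
homomorphisms. A decomposition space is \emph{symmetric monoidal} if it has a
symmetric monoidal structure whose product and unit are culf. Its incidence
coalgebra is then a bialgebra.
\end{blanko}

\begin{lemma}\label{lem:descent}
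Let $F:X\to H$ be a symmetric monoidal culf map of simplicial groupoids, with
$F_1$ essentially surjective. If $X$ is a symmetric monoidal decomposition
space, then so is $H$.
\end{lemma}

\begin{proof}
Each $F_n$ is a pullback of $F_1$, hence essentially surjective. By culfness,
the pullback along $F_n$ of the map \eqref{eq:decomp} for $H$ is the map
\eqref{eq:decomp} for $X$. So the former is an equivalence. The composite
$X\times X\to H\times H\to H$ agrees with $X\times X\to X\to H$ and is therefore
culf. Its first factor is culf and essentially surjective, so its second factor
is culf. The unit $1\to X\to H$ is a composite of culf maps.
\end{proof}

\begin{blanko}{Operads and bar constructions.}
As in \cite{Kock}, an \emph{operad} is a finitary polynomial monad over
groupoids. A \emph{suboperad} is given by full replete subgroupoids of colours
and of operations, containing the identities and closed under composition. The
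bar construction $\BAR(\RRR)$ has as $k$-simplices the monomials of $k$-level
trees of operations of $\RRR$. On a $2$-simplex, $d_2$ returns the inner
operations, $d_0$ the outer ones, and $d_1$ the composite. It is a Segal space,
and a symmetric monoidal decomposition space under disjoint union \cite{KW},
\cite[\S2.3]{Kock}.
\end{blanko}

\begin{blanko}{Comodule bialgebras.}
Let $B$ be a commutative bialgebra. A \emph{comodule bialgebra} over $B$ is a
bialgebra $A$ with a coaction $\gamma:A\to B\otimes A$ which is an algebra map
and satisfies
\begin{equation}\label{eq:coint}
 (\id\otimes\Delta_A)\gamma=\mu_{13}(\gamma\otimes\gamma)\Delta_A,
 \qquad (\id\otimes\varepsilon_A)\gamma=\eta_B\,\varepsilon_A .
\end{equation}
Here $\mu_{13}$ multiplies the two factors in $B$. At the objective level these
equations are equivalences of spans. A culf map $u:M\to Z$ from a Segal space to
a decomposition space defines a coaction, through the span
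$M_0\xleftarrow{d_1}M_1\xrightarrow{(u,d_0)}Z_1\times M_0$ \cite[\S3.1]{Kock}.
The coaction is \emph{locally finite} if this $d_1$ has finite fibres.
\end{blanko}

\subsection{The Bruned--Hairer--Zambotti formulae}

All trees have the root at the bottom. \emph{Combinatorial} trees have vertices
and no open-ended edges. \emph{Operadic} trees have nodes, leaves and a root
edge. The operadic tree without nodes is called \emph{trivial}.

\begin{blanko}{Decorated forests.}\label{decorated}
Fix $d\ge1$, a nonempty set $\Lambda$ of types, a commutative monoid $\Omega$,
and a homomorphism $\omega:\Z^{(\Lambda)}\oplus\Z^d\to\Omega$. A \emph{decorated
forest} is a combinatorial forest in which each edge has a type $t(e)\in\Lambda$
and a multi-index $\fe(e)\in\N^d$, and each vertex has a multi-index
$\fn(v)\in\N^d$ and a \emph{label} $\fo(v)\in\Omega$. The labels are the
extended decorations; they are absent when $\Omega=0$. The \emph{weight} of a
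decorated tree is
\[
 \|\tau\|=\sum_v\fo(v)+\omega\Big(\sum_e\big(t(e)-\fe(e)\big)+\sum_v\fn(v)\Big).
\]
A \emph{bare vertex} is a one-vertex tree with $\fn=0$. Forests are multiplied
by disjoint union.

A \emph{based tree} is a decorated tree whose root has no label. Based trees are
multiplied by merging the roots and adding their multi-indices. Write
$J^t_k(\tau)$ for $\tau$ attached to a new root by an edge of type $t$ and
multi-index $k$. Every based tree is uniquely a product
$X^n\prod_iJ^{t_i}_{k_i}(\tau_i)$, where $n$ is the multi-index of the root.
\end{blanko}

\begin{blanko}{The coproducts and the coaction.}
For a set $S$ of edges of a forest $\tau$, let $\tau\setminus S$ be obtained by
deleting these edges, and $\tau_S$ by contracting all the others. For
$\fj:S\to\N^d$, let $\pi\fj(v)$ be the sum of $\fj$ over the edges with lower
end $v$. Put
\begin{equation}\label{eq:minus}
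 \Delta^-\tau=\sum_S\ \sum_{\fm\le\fn}\ \sum_{\fj:S\to\N^d}
 \frac1{\fj!}\binom{\fn}{\fm}\,
 (\tau\setminus S;\,\fm+\pi\fj,\,\fe)\otimes(\tau_S;\,[\fn-\fm],\,\fe+\fj).
\end{equation}
Factorials and binomial coefficients are products over all entries, and
$[\,\cdot\,]$ adds up the multi-indices of merged vertices. The left factor keeps
its labels. Each vertex of the right factor is labelled by the weight of the
corresponding component of the left factor. The counit is $1$ on forests of bare
vertices and $0$ otherwise.

For a based tree $\tau$, put
\begin{equation}\label{eq:plus}
 \Delta^+\tau=\sum_A\ \sum_{\fm\le\fn|_A}\ \sum_{\fj:\partial A\to\N^d}
 \frac1{\fj!}\binom{\fn}{\fm}\,
 (A;\,\fm+\pi\fj,\,\fe)\otimes(\tau/A;\,[\fn-\fm],\,\fe+\fj).
\end{equation}
Here $A$ runs over the subtrees containing the root, and $\partial A$ is the set
of edges outside $A$ with lower end in $A$. Labels are unchanged. The counit is
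$1$ on $X^0$ and $0$ on all other based trees. Finally, $\gamma$ is the
multiplicative map with
\begin{equation}\label{eq:gamma}
 \gamma(X^n)=1\otimes X^n,\qquad
 \gamma\big(J^t_k(\tau)\big)=(\id\otimes J^t_k)\Delta^-\tau .
\end{equation}
These are the formulae of \cite[\S\S3--4]{BHZ} in contracted form, in the case
where the extracted subforest must contain every vertex. The vertices that are
left uncoloured in \cite{BHZ}, and need not be extracted, enter in
\ref{truncated}.
\end{blanko}

\section{The Baez--Dolan construction with a category of colours}

\subsection{The two operads}

\begin{blanko}{Set-up.}
Let $\PPP$ be a coloured symmetric operad in sets. A \emph{category of colours}
for $\PPP$ is a category $\II$ with an identity-on-objects functor to the unary
part of $\PPP$. We fix a subgroupoid of $\II$ containing all objects, and call
its arrows \emph{symmetries}. We also fix a set $B$ of operations, the
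\emph{node types}, closed under permuting inputs and composing with symmetries.
It is a groupoid: an isomorphism $b\to b'$ is a bijection of input slots,
together with symmetries at the slots and at the output, carrying $b$ to $b'$.
\end{blanko}

\begin{blanko}{$\PPP$-trees.}
A \emph{$\PPP$-tree} is an operadic tree with a node type at each node, whose
slots are the incoming edges, and an arrow of $\II$ on each edge. The arrow
points towards the root. Its source is the output colour of the node above, if
there is one, and its target is the colour of the slot below, if there is one.
An isomorphism of $\PPP$-trees is an isomorphism of trees, with an isomorphism
in $B$ at each node and a symmetry at each free end of an edge, commuting with
the arrows. The \emph{residue} $\res(T)$ is the composite in $\PPP$ of all the
operations and arrows of $T$.
\end{blanko}

\begin{blanko}{Grafting and substitution.}
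The \emph{free operad} $\PPP^*$ has the groupoid of symmetries as its groupoid
of colours, and the $\PPP$-trees as its operations. The inputs of a tree are the
free ends of its leaves, and its output is the free end of the root edge.
Composition is grafting, written $T'\cdot T''$ for a trunk $T'$ and a crown
$T''$.

The \emph{Baez--Dolan construction} $\PPP^\circ$ has $B$ as its groupoid of
colours, and the $\PPP$-trees with residue in $B$ as its operations. The inputs
of a tree are its nodes, and its output is its residue. Given a tree $K$, and
for each node $v$ a tree $A_v$ with an isomorphism from $\res(A_v)$ to the type
of $v$, the composite $K\circ A$ is obtained by replacing each $v$ by $A_v$.
This is the slice construction of \cite[\S3.1]{Cheng}, restricted to $B$.

Both compositions glue trees along edges and compose the arrows met along each
resulting edge. Any iterated composite is canonically isomorphic to the result
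of performing all gluings at once, which gives the associativity constraints.
If every arrow of $\II$ is a symmetry and $B$ contains all operations, we
recover the two operads of \cite{Kock}.
\end{blanko}

\subsection{The incidence comodule bialgebra}

Let $\RRR\subset\PPP^\circ$ be a suboperad with all of $B$ as colours. Call a
suboperad $\QQQ\subset\PPP^*$ \emph{$\RRR$-stable} if $K\circ A$ lies in $\QQQ$
whenever $K$ lies in $\QQQ$ and all $A_v$ lie in $\RRR$. Put
\[
 Y=\BAR(\QQQ)\op,\qquad Z=\BAR(\RRR).
\]
The opposite simplicial object serves only to put the trunk in the left tensor
factor, as in \eqref{eq:plus}. The following proof adapts that of
\cite[\S3.2]{Kock}.

\begin{theorem}\label{thm:general}
If $\QQQ$ is $\RRR$-stable, then the incidence bialgebra of $Y$ is a comodule
bialgebra over the incidence bialgebra of $Z$, at the objective level.
\end{theorem}

\begin{proof}
\emph{The coaction.} Put $M_k=Y_1\times_{Z_0}Z_k$, where $Y_1\to Z_0$ returns
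the nodes of a forest and $Z_k\to Z_0$ returns the output colours. The top face
map substitutes the outermost level into the forest, which is possible by
stability. The other face and degeneracy maps act on $Z_k$ alone. The projection
$u:M\to Z$ is cartesian on all these other maps. So $u$ is culf, and $M$ is
Segal because $Z$ is. The coaction is the span
\[
 K\circ A\ \longleftarrow\ (K,A)\ \longrightarrow\ \big(\textstyle\prod_vA_v,\ K\big).
\]
The fibre over a disjoint union is the product of the fibres, and the right leg
preserves disjoint unions. So the coaction preserves product and unit.

\emph{The coproduct.} The span $(\id\otimes\Delta)\gamma$ has apex
$W=M_1\times_{Y_1}Y_2$. An object of $W$ is a grafted forest $K'\cdot K''$ with
an operation of $\RRR$ to be substituted into each node. The span
$\mu_{13}(\gamma\otimes\gamma)\Delta$ has apex
\[
 W'=Y_2\times_{Y_1\times Y_1}(M_1\times M_1)\simeq M_1\times_{Y_0}M_1 ,
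\]
by the Segal condition for $Y$. An object of $W'$ consists of $(K',A')$ and
$(K'',A'')$, with an isomorphism between the coloured leaves of $K'\circ A'$ and
the coloured roots of $K''\circ A''$. Substitution changes neither the free ends
nor their colours. So this is the same as an isomorphism between the leaves of
$K'$ and the roots of $K''$. The nodes of $K'\cdot K''$ are those of $K'$
together with those of $K''$. This gives an equivalence $W'\simeq W$ compatible
with the right legs. It is compatible with the left legs through the natural
isomorphism
\[
 (K'\circ A')\cdot(K''\circ A'')\simeq(K'\cdot K'')\circ(A',A'').
\]
Indeed, both sides are glued from the same pieces, and each edge carries the
composite of the same string of arrows.

\emph{The counit.} Identity operations of $\QQQ$ have no nodes, so
$M_1\times_{Y_1}Y_0\simeq Y_0$, and $u$ sends this groupoid to the empty
monomial. This is the second equation of \eqref{eq:coint}.
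\end{proof}

\subsection{Cones}

\begin{blanko}{The cone on a category.}\label{cone}
Let $\CC$ be a category with chosen symmetries, and $\Omega$ a commutative
monoid. Let $w$ assign an invertible element of $\Omega$ to each object of
$\CC$, invariantly under symmetries. Let $\II$ be $\CC\op$ with a new initial
object $\infty$, which receives no arrows from other objects.

Let $\PPP$ have the set $\Omega$ of operations in every profile, with addition
as composition, and send every arrow of $\II$ to $0$. For $\Omega=0$ this is the
terminal operad with category of colours $\II$. The node types are the
operations with inputs in $\CC$ and output $\infty$. For a node type with inputs
$c_1,\dots,c_n$, given by $a\in\Omega$, we record instead the \emph{label}
$\fo=a-\sum_iw(c_i)$.

Let $\RRR_\CC\subset\PPP^\circ$ consist of the nontrivial trees; this is the
reduced Baez--Dolan construction. Let $\QQQ_\CC\subset\PPP^*$ be the full
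suboperad on the colours in $\CC$. It is $\RRR_\CC$-stable, since substitution
preserves the colours of free ends. We call this pair the \emph{Baez--Dolan
construction on the cone on $\CC$}.
\end{blanko}

\begin{blanko}{The operations.}
From now on arrows are written in $\CC$. Since $\infty$ is initial, an operation
of $\RRR_\CC$ is a nontrivial operadic tree with
\begin{itemize}
\item a label $\fo(v)\in\Omega$ at each node;
\item an object $c_e$ of $\CC$ on each inner edge;
\item an arrow $f_\ell:c_\ell\to c'_\ell$ of $\CC$ on each leaf, where $c_\ell$
is the colour of the slot and $c'_\ell$ that of the free end.
\end{itemize}
Every slot belongs to an inner edge or to a leaf. The residue therefore has label
\begin{equation}\label{eq:res}
 \fo(\res T)=\sum_v\fo(v)+\sum_{e\text{ inner}}w(c_e)
 +\sum_\ell\big(w(c_\ell)-w(c'_\ell)\big).
\end{equation}
An operation of $\QQQ_\CC$ is either such a tree with an additional object of
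$\CC$ on the root edge, or a trivial tree carrying an arrow of $\CC$. The edge
of a trivial tree counts as a leaf.
\end{blanko}

\begin{lemma}\label{lem:simplices}
Let $Z=\BAR(\RRR_\CC)$ and $Y=\BAR(\QQQ_\CC)\op$.
\begin{enumerate}
\item[(a)] A $k$-simplex of $Z$ amounts to a forest of nontrivial operadic trees
with labelled nodes, in which each non-root edge has a \emph{level} $h(e)$ and a
string
\[
 c^0_e\to c^1_e\to\dots\to c_e^{h(e)-1}
\]
in $\CC$. Leaves have level $k+1$, and the other levels lie in $\{1,\dots,k\}$.
\item[(b)] A $k$-simplex of $Y$ has the same description, with three changes.
Trivial trees are allowed. Root edges also have levels and strings. If $e$ lies
immediately above an edge of level $i$, then $h(e)\ge i$ and the first $i-1$
arrows of its string are identities.
\end{enumerate}
A monotone map $\phi:[m]\to[k]$ acts on $Z$ by cutting the edges of level
$>\phi(m)$, replacing by its residue each connected cluster of edges of level
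$\le\phi(0)$, and restricting the strings to the indices $\phi(0),\phi(1),\dots$.
It acts on $Y$ in the same way, except that the parts cut off are discarded, and
the edges of level $\le\phi(0)$ are deleted together with their upper nodes.
\end{lemma}

\begin{proof}
(a) Number the steps of an iterated substitution from the inside out, and
consider the composite forest. Each inner edge $e$ is an inner edge of exactly
one constituent tree; let $h(e)$ be the step of that tree. At each step
$i<h(e)$, the edge is a leaf of the constituent containing its lower node, and
there it carries an arrow $c^{i-1}_e\to c^i_e$. It is also the root edge of the
constituent containing its upper node, where it carries $\id_\infty$. At step
$h(e)$ it carries the unique arrow out of $\infty$. A leaf of the composite is a
leaf at all $k$ steps. Conversely these data determine the constituents, since
the nodes at step $i+1$ are the residues of the trees at step $i$.

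(b) Number the layers of an iterated grafting from the root, and let $h(e)$ be
the layer of the node above $e$. Let $i$ be the layer of the node below $e$,
with $i=1$ for a root edge. Then $e$ meets each of the layers $i,\dots,h(e)-1$
in a leaf, which carries an arbitrary arrow of $\CC$. If $h(e)\le k$, it meets
layer $h(e)$ in a root edge, which carries the unique arrow out of $\infty$.

The simplicial operators compose consecutive steps, insert identities, or drop
the first or last step. This gives the stated action.
\end{proof}

\section{The comodule bialgebra of regularity structures}\label{sec:main}

\subsection{Two simplicial groupoids of decorated trees}

\begin{blanko}{Tokens.}
A \emph{set of tokens} is a finite set $U$ with a map to $\{1,\dots,d\}$. Its
isomorphism class is a multi-index $[U]\in\N^d$, and it has $[U]!$
automorphisms. Sets of tokens and injections over $\{1,\dots,d\}$ form the
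category $\FI^d$. In this section we take
\[
 \CC=\Lambda\times\FI^d,\qquad w(t,U)=\omega(t-[U]),
\]
with $\Lambda$ discrete and with all isomorphisms as symmetries.

A string of injections $U^0\to\dots\to U^j$ is equivalent to the set $U^j$ with
a \emph{date} in $\{0,\dots,j\}$ for each token, namely the first index at which
it appears. This is the classical link between injections and the binomial
coalgebra \cite{Dur}, \cite{GKTcomb}. The idea of representing derivatives and
monomials by finite sets is that of \cite{BD2}.
\end{blanko}

\begin{blanko}{The simplicial groupoid $H^-$.}\label{Hminus}
An object of $H^-_k$ is a combinatorial forest with types on the edges and
labels on the vertices, together with
\begin{itemize}
\item a level $h(e)\in\{1,\dots,k\}$ for each edge;
\item a set of tokens on each edge $e$, with dates in $\{0,\dots,h(e)-1\}$;
\item a set of tokens on each vertex, with dates in $\{1,\dots,k\}$.
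\end{itemize}
Morphisms are the structure-preserving bijections. Thus $\pi_0H_1^-$ is the set
of decorated forests.

For monotone $\phi:[m]\to[k]$, put
$\phi^\sharp(i)=\min\{j\in[m]:i\le\phi(j)\}$, with $\min\emptyset=\infty$. The
map $\phi^*:H_k^-\to H_m^-$ performs the following steps.
\begin{enumerate}
\item Apply $\phi^\sharp$ to all levels and dates.
\item Discard the tokens of date $\infty$, and the edge tokens whose date now
equals the level of their edge.
\item Delete the edges of level $\infty$, moving their tokens to the lower vertex.
\item Discard the vertex tokens of date $0$, and contract the edges of level $0$.
\end{enumerate}
A vertex of the result comes from a subtree $A$, possibly a single vertex. Its
label is
\begin{equation}\label{eq:label}
 \sum_{v\in A}\fo(v)+\omega\Big(\sum_{e\in A}t(e)+[U_+]-[U_-]\Big).
\end{equation}
Here $U_-$ consists of all original tokens on edges of $A$. The set $U_+$
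consists of the original tokens with date in $\{1,\dots,\phi(0)\}$ that lie on a
vertex of $A$ or on an edge with lower end in $A$.

The fate of a token depends only on the images of its date and of the level of
its edge, and $(\phi\psi)^\sharp=\psi^\sharp\phi^\sharp$. In \eqref{eq:label} a
token counts positively when its date is first sent to $0$, and negatively when
the level of its edge is. These contributions add up under composition; for a
token whose date and level are merged first, they cancel. So $H^-$ is a
simplicial groupoid. It is symmetric monoidal under disjoint union.
\end{blanko}

\begin{blanko}{The simplicial groupoid $H^+$.}
An object of $H^+_k$ is a tree in $H^-_k$ with the root label omitted, subject to
one condition. Every level, and every nonzero date, must be at least the level
of each edge lying strictly below the edge or vertex that carries it. Simplicial
operators act as in $H^-$, after which the components not containing the root
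are discarded. The condition is preserved since $\phi^\sharp$ is monotone and
fixes $0$. The contracted edges form a subtree containing the root, so no labels
change. The monoidal structure merges roots, and $\pi_0H^+_1$ is the set of
based trees.
\end{blanko}

\begin{blanko}{The core.}\label{core}
Describe a simplex of $Z$ as in Lemma~\ref{lem:simplices}, and regard its
strings as sets of dated tokens. Its \emph{core} is obtained by removing the
root edges and the leaves. The tokens of nonzero date on a leaf move to the
vertex below, and those of date $0$ are discarded. For a simplex of $Y$, first
attach the lower ends of all root edges to one new root vertex, and then remove
the leaves in the same way. This defines
\[
 \kappa:Z_k\to H^-_k,\qquad \kappa:Y_k\to H^+_k .
\]
In degree $1$, the multi-index $\fe(e)$ is the size of the set on $e$, and
$\fn(v)$ is the total size of the complements of the injections on the leaves at
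$v$.
\end{blanko}

\subsection{Main theorem, general form}

\begin{theorem}\label{thm:main}
Let $\CC=\Lambda\times\FI^d$.
\begin{enumerate}
\item[(a)] The core maps $\BAR(\RRR_\CC)\to H^-$ and $\BAR(\QQQ_\CC)\op\to H^+$
are simplicial, symmetric monoidal, culf and essentially surjective.
\item[(b)] $H^-$ and $H^+$ are symmetric monoidal decomposition spaces. The
cardinalities of their coproducts are \eqref{eq:minus} and \eqref{eq:plus}.
\item[(c)] The core carries the coaction of Theorem~\ref{thm:general} to
\eqref{eq:gamma}.
\end{enumerate}
Consequently $(\Delta^+,\Delta^-,\gamma)$ satisfies the axioms of a comodule
bialgebra, as identities of infinite series with finite coefficients.
\end{theorem}

\begin{proof}
(a) \emph{The core is simplicial.} Restrict a string of injections to the indices
$\phi(0),\phi(1),\dots$. A token of date $i$ belongs to $U^{\phi(j)}$ if and only
if $j\ge\phi^\sharp(i)$. On an edge of level $h$, the set $U^{\phi(j)}$ is
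defined if and only if $j<\phi^\sharp(h)$. This gives steps 1 and 2 of
\ref{Hminus}. The edges with $\phi^\sharp(h)=\infty$ are those that become
leaves. The core moves their tokens down and drops those of date $0$, as in
steps 3 and 4. The edges with $\phi^\sharp(h)=0$ are contracted in $Z$. In $Y$
they are deleted and the edges just above them become root edges, which on the
core is contraction into the root.

It remains to compare labels in $Z$. In \eqref{eq:label}, the tokens of nonzero
date on edges of $A$ cancel. Each edge of $A$ therefore contributes
$\omega(t(e)-[U^0_e])=w(c^0_e)$. The remaining tokens of $U_+$ form the
complements $U^{\phi(0)}\setminus U^0$ on the leaves of the cluster. So
\eqref{eq:label} agrees with \eqref{eq:res}.

\emph{The core is culf.} Fix $T\in Z_1$. By Lemma~\ref{lem:simplices}, the fibre
of $Z_k\to Z_1$ over $T$ is the groupoid of the following choices:
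\begin{enumerate}
\item[(i)] a level $h(e)\in\{1,\dots,k\}$ for each inner edge;
\item[(ii)] a date in $\{1,\dots,k\}$ for each token in the complement of a leaf
injection;
\item[(iii)] for each inner edge, a new set of tokens with dates in
$\{1,\dots,h(e)-1\}$.
\end{enumerate}
Here (ii) describes the factorisations of a given injection, and (iii) the
strings starting at a given set. The long-edge map $H^-_k\to H^-_1$ forgets
levels and dates and discards the edge tokens of nonzero date. Its fibre over
$\kappa T$ is therefore given by the same three choices, and $\kappa$ identifies
the two fibres.

For $Y$, include in (i) and (iii) the root edges that are not leaves. The levels
must now increase weakly away from the root. The dates in (ii) and (iii) must be
at least the level of the edge immediately below, if there is one. These are
exactly the conditions defining $H^+_k$, so again the fibres agree.

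The core is monoidal by construction. Every decorated forest is a core: add root
edges, and attach to each vertex $v$ one leaf carrying an injection
$\emptyset\to U$ with $[U]=\fn(v)$. For the root of a based tree, use a trivial
tree instead. Essential surjectivity in the other degrees follows by culfness.

(b) The first claim is Lemma~\ref{lem:descent}. For the second, put $k=2$ above.
Choice (i) is the set $S$ of edges of level $2$. Choice (ii) is the set of vertex
tokens of date $1$, and there are $\binom{\fn}{\fm}$ such sets of size $\fm$.
Choice (iii) is a set of tokens for each edge of $S$. It has an isomorphism class
$\fj$ and $\fj!$ automorphisms. The face $d_2$ deletes $S$ and keeps the tokens
of date $1$ as vertex tokens, giving $\fm+\pi\fj$. The face $d_0$ contracts the
other edges, keeps the vertex tokens of date $2$, and keeps all tokens on $S$.
This gives $[\fn-\fm]$ and $\fe+\fj$. The label \eqref{eq:label} is the weight of
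the corresponding component of $d_2$. So we obtain \eqref{eq:minus}.

In $H^+$, the edges of level $1$ form a subtree $A$ containing the root. Tokens
of date $1$ can lie only on vertices of $A$ and on $\partial A$. The same count
gives \eqref{eq:plus}.

(c) Over a trivial tree, the fibre of the coaction is a point with empty left
factor. Over a nontrivial tree, it is the fibre of $d_1:Z_2\to Z_1$ over that
tree with the root colour removed, and the root colour passes unchanged to the
right factor. By (a) and (b) this gives \eqref{eq:gamma}.

Finally, take cardinalities in $[0,\infty]$ as in \ref{card}. The map $\kappa$
sends basis elements onto basis elements and commutes with all structure maps.
Each identity of Theorem~\ref{thm:general} therefore implies the same identity
for $\Delta^\pm$ and $\gamma$. A $2$-simplex of $H^\pm$ can be assembled from its
two outer faces in only finitely many ways, and a monomial has only finitely many
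factorisations. So the right legs of the spans for $\Delta^\pm$, $\gamma$ and the
products have finite fibres, and all coefficients in these identities are finite.
\end{proof}

\begin{blanko}{A groupoid of colours is not enough.}\label{necessary}
For the Baez--Dolan constructions of \cite{Kock}, reduced or not, the fibres of
$d_1:Z_2\to Z_1$ are discrete \cite[\S4.1]{Kock}. In $H^-$, the fibre over a
forest with at least one edge is not discrete, by (iii). Culf maps preserve these
fibres. So no culf map from one of those constructions to $H^-$ reaches a forest
with an edge.
\end{blanko}

\section{Locally finite version}\label{sec:finite}

\subsection{Degrees}

\begin{blanko}{Set-up.}\label{degrees}
Return to a general cone as in \ref{cone}, and fix a homomorphism
$|\cdot|:\Omega\to\R$. Define the degrees $|c|=|w(c)|$ of objects, and
$|f|=|c|-|c'|$ of arrows $f:c\to c'$. We assume:
\begin{enumerate}
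\item[(F)] The hom-sets of $\CC$ are finite, and every arrow other than a
symmetry has positive degree. Out of each object there are only finitely many
arrows of degree below any given bound, up to symmetries of the target.
\end{enumerate}
For an operation $T$ of $\RRR_\CC$ or $\QQQ_\CC$, put
\[
 |T|_-=\sum_e|c_e|+\sum_\ell|f_\ell|,\qquad |T|_+=|T|_-+\sum_v|\fo(v)| .
\]
Here $\ell$ runs over the leaves, and $e$ over the other edges that carry an
object of $\CC$. Degrees of forests are sums over their trees.
\end{blanko}

\begin{lemma}\label{lem:degree}
We have
\[
 |T'\cdot T''|_+=|T'|_++|T''|_+,\qquad
 |K\circ A|_-=|K|_-+\sum_v|A_v|_-,\qquad
 |K\circ A|_+=|K|_+ .
\]
\end{lemma}

\begin{proof}
Grafting and substitution change the edge data in two ways only. Either two leaf
arrows are composed, and their degrees add. Or a leaf with arrow $f:c\to c'$ is
merged with a non-leaf edge carrying $c'$, and the resulting edge carries $c$;
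here $|f|+|c'|=|c|$. This proves the first two equations. By \eqref{eq:res}, the
label of a node $v$ of $K$ has degree $|A_v|_+$. Hence
$|K|_+=|K|_-+\sum_v|A_v|_+=|K\circ A|_+$.
\end{proof}

\begin{blanko}{The truncated operads.}
Let $\QQQ^+\subset\QQQ_\CC$ consist of the trivial trees and the trees with
$|T|_+>0$. Let $\RRR^-\subset\RRR_\CC$ consist of the trees with $|T|_-<0$ and
the identities. The identities are the one-node trees whose leaf arrows are
symmetries.
\end{blanko}

\begin{blanko}{The truncated Hopf algebras.}\label{truncated}
Let $\Omega=(\Z^{(\Lambda)}\oplus\Z^d)\times\{0,1,2\}$, where addition in the last
factor is cut off at $2$, and let $\omega$ be the inclusion of the first factor.
Give each type a real degree and each basis vector of $\Z^d$ a positive degree.
Then $\Lambda\times\FI^d$ satisfies (F). Call a vertex \emph{uncoloured} if its
label is $(0,1)$, and \emph{coloured} if its label has the form $(o,2)$. We
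consider decorated trees with only these labels. The degree $|\tau|_+$ is the
degree of $\|\tau\|$, and $|\tau|_-$ is the same with labels ignored.

Let $\TT_+$ be the polynomial algebra on $X_1,\dots,X_d$ and the trees
$J^t_k(\tau)$ with $|J^t_k(\tau)|_+>0$. Let $\TT_-$ be the polynomial algebra on
the trees with $|\tau|_-<0$. Define
\[
 \Delta^+:\TT_+\to\TT_+\otimes\TT_+,\qquad
 \Delta^-:\TT_-\to\TT_-\otimes\TT_-,\qquad
 \gamma:\TT_+\to\TT_-\otimes\TT_+
\]
by \eqref{eq:minus}--\eqref{eq:gamma}, replacing bare vertices by $1$ in the
factors $\TT_-$, and deleting all terms that do not then lie in the target. Thus
$\Delta^-$ extracts arbitrary subforests with components of negative degree, and
contracts each component to a coloured vertex that records its weight.

These are the Hopf algebras $\TT_\pm^{\mathrm{ex}}$ of \cite[\S5]{BHZ}, before an
equation has been chosen. Restricting to trees that conform to a rule, or killing
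planted trees in $\TT_-$, means passing to sub-bialgebras and quotients, and the
identities \eqref{eq:coint} are inherited.
\end{blanko}

\subsection{Main theorem, locally finite version}

\begin{theorem}\label{thm:finite}
Assume (F). Then $\QQQ^+$ and $\RRR^-$ are suboperads, and their incidence
bialgebras form a locally finite comodule bialgebra. In the situation of
\ref{truncated}, its core on trees with coloured and uncoloured vertices, with
bare vertices set equal to $1$, is the comodule bialgebra $\TT_+$ over $\TT_-$.
\end{theorem}

\begin{proof}
Trivial trees have non-negative degree, and identities have $|T|_-=0$. The first
two equations of Lemma~\ref{lem:degree} therefore show that $\QQQ^+$ and $\RRR^-$
are suboperads. The third shows that $K$ lies in $\QQQ^+$ if and only if
$K\circ A$ does. So Theorem~\ref{thm:general} applies.

By Lemma~\ref{lem:simplices}, a term of either coproduct or of the coaction on a
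tree $T$ is given by three choices. These are a set of non-leaf edges to be cut,
an arrow $f_e$ out of $c_e$ for each of them, and factorisations of leaf arrows.
By (F) there are finitely many factorisations, so it suffices to bound the
degrees $|f_e|$. In $\QQQ^+$, the crown tree above $e$ has degree
$|T_e|_+-|f_e|>0$, where $T_e$ is the subtree of $T$ with root edge $e$. In
$\RRR^-$ and in the coaction, $f_e$ lies on a leaf of a substituted tree $A_v$
with $|A_v|_-\le0$. The other leaves of $A_v$ have non-negative degree and its
inner edges are edges of $T$, so again $|f_e|$ is bounded. The fibres of $s_0$
are empty or contractible. This proves local finiteness.

In the situation of \ref{truncated} the core preserves both degrees. A tree is an
identity of $\RRR_\CC$ exactly when its core is a bare vertex, and is trivial
exactly when its core is some $X^n$. Passing to the suboperads therefore selects
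from the sums of Theorem~\ref{thm:main} precisely the terms kept in
\ref{truncated}. A tree of negative degree has at least two vertices, so it is
contracted to a coloured vertex, while an identity leaves the label unchanged.
Hence no other labels appear. Bare vertices are group-like, so setting them equal
to $1$ gives a quotient bialgebra.
\end{proof}

\begin{blanko}{Why extended decorations appear.}
Stability of $\QQQ^+$ comes from the fact that $|T|_+$ depends only on the
residue of $T$. Without labels the only available degree is $|T|_-$, and
substituting a tree of negative degree lowers it. The extended decoration is thus
the passage from the terminal operad to an operad $\PPP$ on which the degree is
defined.
\end{blanko}

\begin{blanko}{The model space.}\label{model}
Let $\TT$ be spanned by all trees with coloured and uncoloured vertices. Formulae
\eqref{eq:plus} and \eqref{eq:minus} define $\Delta^+:\TT\to\TT\otimes\TT_+$ and
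$\Delta^-:\TT\to\TT_-\otimes\TT$. Here only the factors $\TT_\pm$ are truncated,
and the trunk keeps the root label. These maps are coactions, and
\[
 (\id\otimes\Delta^+)\Delta^-=\mu_{13}(\Delta^-\otimes\gamma)\Delta^+ .
\]
To check these identities on $\tau$, adjoin a new type $t$ and put $J=J^t_0$.
Choose its degree so large that $J(\sigma)\in\TT_+$ for the finitely many trees
$\sigma$ that occur. Then $\gamma J=(\id\otimes J)\Delta^-$, and
$\Delta^+J=(J\otimes\id)\Delta^+$ up to terms with the new edge in the right
factor. Each identity for $\tau$ follows from the corresponding identity for
$J(\tau)$, by keeping the terms in which the new edge lies in the position of the
factor $\TT$.
\end{blanko}

\section{Classification and examples}

\subsection{Local coproducts}

We work over a field of characteristic zero, and take $\Omega=0$.

\begin{blanko}{Local rules.}\label{local}
Let $\OO$ be a commutative algebra with a character $\varepsilon$, let $E$ be a
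nonzero vector space, and let $\Lambda$ be infinite. Consider combinatorial trees
with typed edges, decorated multilinearly by $\OO$ at the vertices and by $E$ on
the edges, up to isomorphism. Let $\FF$ be the symmetric algebra on their span.

A \emph{local rule} is a family of $\mathfrak S_m$-equivariant linear maps
\[
 \delta_m:\OO\otimes E^{\otimes m}\longrightarrow\OO\otimes\OO\otimes E^{\otimes m}
 \qquad(m\ge0),
\]
with $\delta_0(1)=1\otimes1$. It defines a multiplicative map
$\Delta^-:\FF\to\FF\otimes\FF$, as a sum over sets $S$ of edges of terms of shape
$(\tau\setminus S)\otimes\tau_S$. At each vertex $v$, apply $\delta_m$ to the
decorations of $v$ and of the $m$ edges of $S$ with lower end $v$. The first
factor $\OO$ decorates $v$ in $\tau\setminus S$. The second factors are multiplied
over each contracted subtree and decorate the vertices of $\tau_S$. The factors
$E$ decorate the edges of $\tau_S$. The edges outside $S$ keep their decorations.
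The proposed counit is $\varepsilon$ on one-vertex trees and $0$ on all other
trees.

The rule also defines $\Delta^+$ on based trees: in \eqref{eq:plus}, apply it at
the vertices of $A$, with $\partial A$ in place of $S$. It defines $\gamma$ as in
\eqref{eq:gamma}. The example of \cite{CEFM}, with typed edges, is the case where
$\OO$ and $E$ are the ground field and each $\delta_m$ is the identity.
\end{blanko}

\begin{blanko}{Linear cores.}
Let $\CC$ be a category whose only symmetries are identities. Let $\chi$ be a
function from its arrows to $\OO$, and $p$ a function from its objects to
$\Lambda\times E$. The \emph{linear core} of an operation of $\RRR_\CC$ or
$\QQQ_\CC$ has the same underlying tree as in \ref{core}. Each edge is typed and
decorated by $p(c_e)$, and each vertex is decorated by the product of the
$\chi(f_\ell)$ over the leaves at that vertex.
\end{blanko}

\begin{theorem}\label{thm:classification}
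For a local rule, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Delta^-$ is coassociative and counital.
\item[(b)] $(\OO,\delta_0,\varepsilon)$ is a bialgebra, and there is a coaction
$\rho:E\to\OO\otimes E$ such that, writing $\delta_0(a)=a'\otimes a''$ and
$\rho(x)=x^{(-1)}\otimes x^{(0)}$,
\begin{equation}\label{eq:rule}
 \delta_m(a;x_1,\dots,x_m)
 =a'x_1^{(-1)}\cdots x_m^{(-1)}\otimes a''\otimes x_1^{(0)}\otimes\dots\otimes x_m^{(0)}.
\end{equation}
\item[(c)] There are a category $\CC$ with finitely many arrows out of each
object, and a linear core from the incidence bialgebra of $\RRR_\CC$ onto $\FF$,
which preserves coproduct and counit.
\end{enumerate}
In this case $(\Delta^+,\Delta^-,\gamma)$ is a comodule bialgebra. It is a linear
core of the incidence comodule bialgebra of the Baez--Dolan construction on a
cone.
\end{theorem}

\begin{proof}
The implication (c)$\Rightarrow$(a) follows from surjectivity.

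(a)$\Rightarrow$(b). One-vertex trees show that $\delta_0$ is coassociative with
counit $\varepsilon$. We now use trees whose edges have distinct types. They have
no automorphisms. Coassociativity splits into one identity for each function $h$
from the edges to $\{1,2,3\}$, recording the tensor factor in which each edge
lands. An uppermost vertex decorated by $1$ and isolated by the cuts contributes
only one-vertex factors decorated by $1$, the same on both sides. We cancel these,
as tensor powers of $\FF$ are domains.

First take a root with $m$ edges above it, ending in vertices decorated by $1$.
Only the term where $S$ contains all edges survives the left counit. Hence
\begin{equation}\label{eq:counit}
 (\varepsilon\otimes\id)\delta_m=\id .
\end{equation}

Next take a root decorated by $a$, joined by an edge $e_0$ with nonzero decoration
to a vertex decorated by $b$. Attach $m$ further edges with decorations
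$\mathbf x$ above the root, and $n$ edges with decorations $\mathbf y$ above the
other vertex. Let all these end in vertices decorated by $1$. Put $h(e_0)=1$ and
$h=3$ elsewhere, and apply $\varepsilon$ to both ends of $e_0$ in the first tensor
factor. By \eqref{eq:counit}, the side $(\id\otimes\Delta^-)\Delta^-$ contracts
$e_0$ and then applies $\delta_{m+n}$. The side $(\Delta^-\otimes\id)\Delta^-$
applies $\delta_m$ and $\delta_n$ and then contracts $e_0$. Thus
\begin{equation}\label{eq:mult}
 \delta_{m+n}(ab;\mathbf x,\mathbf y)=\delta_m(a;\mathbf x)\,\delta_n(b;\mathbf y),
\end{equation}
where the product multiplies in $\OO\otimes\OO$ and concatenates the factors $E$.
In particular $\OO$ is a bialgebra, and the rule is determined by $\delta_0$ and
$\delta_1(1;-)$.

Finally take a single edge decorated by $x$, with both ends decorated by $1$.
Write $\delta_1(1;x)=r^1\otimes r^2\otimes r^3$, with summation understood. For
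$h=2$, coassociativity reads
\[
 r^1\otimes\delta_0(r^2)\otimes r^3=r^1\otimes r^2\otimes1\otimes r^3 .
\]
Applying $\varepsilon$ to the second factor shows that
$\delta_1(1;x)=x^{(-1)}\otimes1\otimes x^{(0)}$, where
$\rho(x):=r^1\varepsilon(r^2)\otimes r^3$. For $h=3$, coassociativity then reads
$(\delta_0\otimes\id)\rho=(\id\otimes\rho)\rho$. Together with \eqref{eq:counit}
this says that $\rho$ is a coaction. Now \eqref{eq:mult} gives \eqref{eq:rule}.

(b)$\Rightarrow$(c). Form a family of finite-dimensional left comodules as
follows. For each $t\in\Lambda$ take a copy of every finite-dimensional subcomodule
of $E$. Take also every finite-dimensional subcomodule of $\OO$. Choose a basis in
each member of the family. Let $\CC$ have the disjoint union of these bases as its
set of objects, with exactly one arrow $c\to c'$ when $c$ and $c'$ belong to the
same basis, and none otherwise. Define $\chi$ by
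$\rho(c)=\sum_{c'}\chi(c,c')\otimes c'$. The comodule axioms say that
\begin{equation}\label{eq:matrix}
 \delta_0\chi(c,c'')=\sum_{c'}\chi(c,c')\otimes\chi(c',c''),\qquad
 \varepsilon\chi(c,c')=\begin{cases}1&c=c',\\0&c\ne c'.\end{cases}
\end{equation}
Put $p(c)=(t,c)$ on the copies indexed by $t$. On the subcomodules of $\OO$ put
$p(c)=(t_0,0)$, for a fixed type $t_0$. On each member of the family, $p$ extends
to a comodule map to $E$.

Every comodule is the union of its finite-dimensional subcomodules. So the $p(c)$
span $E$ in each type. The $\chi(c,c')$ span $\OO$, since
$a=(\id\otimes\varepsilon)\delta_0(a)$. The linear core is therefore surjective,
both on forests and on based trees.

By Lemma~\ref{lem:simplices}, the coproduct of an operation of $\RRR_\CC$ is a
finite sum with coefficients $1$. It runs over a set $S$ of inner edges, an arrow
$c_e\to\bar c_e$ for each $e\in S$, and a factorisation
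$c_\ell\to\bar c_\ell\to c'_\ell$ for each leaf. Fix $S$ and take linear cores. A
node contributes
\[
 \sum_{\bar c}\ \prod_\ell\chi(c_\ell,\bar c_\ell)\prod_e\chi(c_e,\bar c_e)
 \ \otimes\ \prod_\ell\chi(\bar c_\ell,c'_\ell)\ \otimes\ \bigotimes_e p(\bar c_e),
\]
where $\ell$ and $e$ run over the leaves and the edges of $S$ entering that node.
By \eqref{eq:matrix} and multiplicativity of $\delta_0$, this is \eqref{eq:rule}
for $a=\prod_\ell\chi(c_\ell,c'_\ell)$. So the linear core preserves the coproduct.
It preserves the counit by the second equation of \eqref{eq:matrix}. This proves
(c).

For the coproduct of $\QQQ_\CC$, the same expression arises at the new root and at
each node of the trunk, while the nodes of the crown are unchanged. For the
coaction it arises at every node, as in Theorem~\ref{thm:main}(c). So the linear
core commutes with all structure maps, and the last assertion follows from
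Theorem~\ref{thm:general}.
\end{proof}

\begin{blanko}{Taylor's formula is forced.}
Let $\OO$ be the polynomial bialgebra on primitive generators $X_1,\dots,X_d$. A
coaction on $E$ is the same as a family of commuting locally nilpotent operators
$\partial_1,\dots,\partial_d$, through
\[
 \rho(x)=\sum_{j\in\N^d}\frac{X^j}{j!}\otimes\partial^jx .
\]
So every coassociative and counital local coproduct extending the binomial one is
a Taylor expansion. Formula \eqref{eq:minus} is the limit over $N$ of the cases
where $E$ consists of the polynomials in $\partial$ modulo terms of order $\ge N$.
\end{blanko}

\subsection{Homogeneous Lie groups}

\begin{blanko}{Set-up.}
Let $G$ be a simply connected Lie group whose Lie algebra is graded by positive
real numbers; the Heisenberg group is an example. An analytic theory of regularity
structures on such groups is due to Mayorcas and Singh \cite{MS}. Let $\OO$ be the
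graded algebra of polynomial functions on $G$, with $\delta_0(a)(h,g)=a(gh)$. Let
$E$ be its graded dual, the algebra of left-invariant differential operators.
Choose a homogeneous basis $D_\alpha$ of $E$ with $D_0=1$, and let $\eta_\alpha$ be
the dual basis of $\OO$. Taylor's formula on $G$ is
\[
 \rho(D)=\sum_\beta\eta_\beta\otimes D_\beta D .
\]

Consider trees with vertices decorated by $\OO$ and edges by a type and an element
of $E$, with labels in $\R\times\{0,1,2\}$ restricted as in \ref{truncated}. Give
each type $t$ a real degree $|t|$. For homogeneous decorations, an edge $(t,D)$ has
degree $|t|-\deg D$, and a vertex decoration $a$ has degree $\deg a$. Define
$\TT_\pm(G)$, $\Delta^\pm$ and $\gamma$ from the rule \eqref{eq:rule}, truncated as
in \ref{truncated}. A contracted subtree becomes a coloured vertex recording its
degree $|\cdot|_+$.
\end{blanko}

\begin{cor}\label{cor:Lie}
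$\TT_+(G)$ and $\TT_-(G)$ are Hopf algebras, and $\TT_+(G)$ is a comodule bialgebra
over $\TT_-(G)$. The statements of \ref{model} hold over $G$.
\end{cor}

\begin{proof}
Order the indices by $\alpha<\alpha'$ if $\deg D_\alpha<\deg D_{\alpha'}$. Let
$\CC$ be the product of this poset with the discrete set $\Lambda$, and put
$w(t,\alpha)=(|t|-\deg D_\alpha,\,0)$. Condition (F) holds since $E$ is
finite-dimensional in bounded degree.

The map $g\mapsto\hat g=\sum_\beta\eta_\beta(g)D_\beta$ is a homomorphism from $G$
to the multiplicative monoid of the completion of $E$. Let $\chi(\alpha,\alpha')(g)$
be the coefficient of $D_{\alpha'}$ in $\hat gD_\alpha$. Then \eqref{eq:matrix}
holds. Moreover $\chi(\alpha,\alpha')$ is homogeneous of degree
$\deg D_{\alpha'}-\deg D_\alpha$, and vanishes unless $\alpha\le\alpha'$. Put
$p(t,\alpha)=(t,D_\alpha)$, and let the linear core keep labels. It then preserves
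both degrees. It is surjective in each degree because $\chi(0,\alpha)=\eta_\alpha$.

The computation in the proof of Theorem~\ref{thm:classification} applies degree by
degree. A one-node tree has $|T|_-=0$ exactly when it is an identity, so the
truncations on the two sides agree. Hence the comodule bialgebra of
Theorem~\ref{thm:finite}, restricted to coloured and uncoloured nodes, maps onto
$\TT_\pm(G)$ compatibly with all structure maps. The argument of \ref{model}
applies unchanged.

It remains to find antipodes. The bialgebra $\TT_-(G)$ is connected and graded by
the number of edges. The coproduct of $\TT_+(G)$ preserves the total number of edges
and the total degree $|\cdot|_+$. Each nonconstant homogeneous tensor factor has
positive degree, and either has an edge or has degree at least the smallest degree
of the Lie algebra. So on each element the iterated reduced coproducts eventually
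vanish, and the antipode exists.
\end{proof}

\subsection{Outlook}

The operadic bialgebras are larger than their cores. A character of the incidence
bialgebra of $\RRR^-$ may depend on the types and derivatives of the external legs
of a tree, which the core forgets. We do not know whether these additional
characters act on a suitable space of models.

\end{document}
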